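\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\miss}{\operatorname{miss}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{Lenses in arrangements of pairwise intersecting spheres\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pinchasi proved that $n$ pairwise intersecting circles in the plane form at most $2n-2$ lenses, and that this is tight. We determine the exact maximum for pairwise intersecting spheres in $\R^d$, for every $d\ge3$ and all sufficiently large $n$. In $\R^3$ it is $\lfloor (n+1)(n+2)/4\rfloor+1$. In general it is a Tur\'an number with $\lfloor d/2\rfloor+1$ classes, plus a constant if $d$ is even and plus a linear term if $d$ is odd. We also determine the maximum number of digons formed by pairwise crossing spheres, and the maximum number of lenses formed by pairwise intersecting congruent spheres.
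\end{abstract}

\section{Introduction}

Let $\F$ be a finite family of spheres in $\R^d$. The \emph{cells} of the arrangement $\A(\F)$ are the connected components of the complement of their union. Two spheres \emph{cross} if they meet in a $(d-2)$-dimensional sphere, which we call their \emph{rim}. Two crossing spheres of $\F$ form a \emph{lens} if the intersection of the two closed balls they bound is met by no other sphere of $\F$, except possibly on the rim. The interior of a lens is a cell with two facets, and for $d=2$ the lenses are the convex digons of $\A(\F)$. More generally, in a family of pairwise crossing spheres, a \emph{digon} is a cell that is the intersection of a side of one sphere with a side of another.

Gr\"unbaum \cite{G72} conjectured that a simple arrangement of $n>2$ pairwise crossing pseudocircles has at most $2n-2$ digons. Linear bounds and special cases were obtained in \cite{ALPS01,ANPPSS04,FRS23}. Pinchasi \cite{P24} proved that $n$ pairwise intersecting circles form at most $2n-2$ lenses, which is tight for $n\ge4$. Ackerman, Dam\'asdi, Keszegh, Pinchasi and Raffay then proved the conjecture, first for circles \cite{ADKPR24} and later for pseudocircles \cite{ADKPR25}. The planar problem is therefore settled. We know of no earlier work on the problem for spheres.

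We extend the theorem of \cite{P24} to every dimension. Let $t_p(n)$ be the number of edges of the complete $p$-partite graph on $n$ vertices whose classes are as equal as possible. For $d\ge2$ put $p=\lfloor d/2\rfloor+1$ and
\[
f_d(n)=\begin{cases}
t_p(n)+p & \text{if $d$ is even,}\\[2pt]
t_p(n-1)+n+\left\lceil \dfrac{n-1}{2p}\right\rceil+p-1 & \text{if $d$ is odd.}
\end{cases}
\]
For odd $d$ this is $t_p(n)+\frac{3n}{2p}+O(1)$, and $f_3(n)=\lfloor (n+1)(n+2)/4\rfloor+1$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and let $n$ be sufficiently large in terms of $d$. Every family of $n$ pairwise intersecting spheres in $\R^d$ forms at most $f_d(n)$ lenses. The bound is attained by a family of pairwise crossing spheres.
\end{theorem}

No general position is assumed, and the spheres may touch. The threshold on $n$ comes from Ramsey's theorem and from a stability theorem. We do not determine the maximum below it.

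The same proof answers Gr\"unbaum's question for spheres. It also gives the analogue of the result of \cite{P02} that $n$ pairwise intersecting unit circles form at most $n$ lenses.

\begin{theorem}\label{thm:variants}
Let $d\ge3$ and let $n$ be sufficiently large in terms of $d$.
\begin{itemize}
\item[(a)] The maximum number of digons formed by $n$ pairwise crossing spheres in $\R^d$ is $f_d(n)$.
\item[(b)] The maximum number of lenses formed by $n$ pairwise intersecting unit spheres in $\R^d$ is $f_{d-1}(n)$. In $\R^3$ this is $\lfloor n^2/4\rfloor+2$.
\end{itemize}
\end{theorem}

The jump from linear to quadratic growth is familiar from the problem of counting diameters, where it is caused by the construction of Lenz (see \cite{E60}). Swanepoel \cite{S09} found the exact maximum number of diameters for $d\ge4$ and large $n$, and like him we use the following theorem of Erd\H os and Simonovits.

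\begin{theorem}[\cite{Sim68}]\label{thm:stab}
Let $H$ be a graph of chromatic number $p+1\ge3$, and let $\varepsilon>0$. There is $\delta>0$ such that, for large $n$, every $H$-free graph with $n$ vertices and at least $t_p(n)-\delta n^2$ edges can be made $p$-partite by deleting at most $\varepsilon n^2$ edges.
\end{theorem}

Forming a lens, unlike being a diameter, does not impose an equation. The exact orthogonality used in \cite{S09} is thus not available. In this respect our problem is closer to the work of Pach and Swanepoel on double-normal pairs \cite{PS1,PS2}. In fact, the centers of two unit spheres that form a lens are a double-normal pair, so the upper bound $n^2/4+o(n^2)$ for unit spheres in $\R^3$ follows from \cite{PS1}. From \cite{PS1} we take the ideas of obtaining approximate orthogonality from pairs at very different scales, and of placing clusters on short arcs. Our coefficient $3/2$ is related to their bound $3\lfloor n/2\rfloor$ for double-normal pairs in the plane \cite{PS2}, which is attained by regular polygons with an even number of vertices. It arises from perturbations of the exceptional configuration in \cite{P24}, in which two pairs of circles touch at the same point.

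The \emph{lens graph} $G$ has the members of $\F$ as vertices, two of them being adjacent if they form a lens. Two vertex sets are \emph{joined} if every vertex of one is adjacent to every vertex of the other. For a fixed integer $m$, an \emph{$l$-frame} is a complete $l$-partite subgraph with classes of size $m$; a $0$-frame is empty. A vertex set $A$ is \emph{flat} if every set of at most five of its vertices is joined to some $(p-1)$-frame. The geometry needed for the upper bound is contained in the following statement.

\begin{theorem}\label{thm:graph}
For every $d\ge3$ there is $m\ge2$ such that the lens graph $G$ of any family of pairwise intersecting spheres in $\R^d$ has the following properties.
\begin{itemize}
\item[(a)] No set of two vertices is joined to a $p$-frame.
\item[(b)] If $d$ is even, the set of endpoints of two edges is not joined to a $(p-1)$-frame.
\item[(c)] The set of endpoints of two edges, a matching of size $m$, and a $(p-2)$-frame cannot be pairwise joined.
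\item[(d)] If $d$ is odd and $A$ is flat, then $G[A]$ has at most $3|A|/2$ edges, and each of its vertices has at most four neighbors whose degree in $G[A]$ is at least two.
\end{itemize}
\end{theorem}

Section~\ref{sec:graph} contains the proof of Theorem~\ref{thm:graph}. The upper bound in Theorem~\ref{thm:main} is deduced in Section~\ref{sec:upper}, and the matching construction is given in Section~\ref{sec:lower}. Theorem~\ref{thm:variants} is proved in Section~\ref{sec:variants}.

\section{Proof of Theorem \ref{thm:graph}}\label{sec:graph}

We use the standard linear model of M\"obius geometry \cite{C08}. Consider $\R^{d+2}$ with a bilinear form of signature $(d+1,1)$, and fix a vector $y$ with $\ip yy<0$. A vector $u$ is \emph{future} if $\ip uu\le0$ and $\ip uy<0$. Two future vectors have negative inner product, unless they are null and proportional. The points of $S^d=\R^d\cup\{\infty\}$ are the rays of future null vectors $X$. With the normalization $\ip Xy=-1$ they form a round sphere.

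A unit vector $a$ represents the closed ball $D(a)=\{X:\ip Xa\ge0\}$, and $-a$ represents the other side of the same sphere. For Euclidean balls with centers $o,o'$ and radii $r,r'$, the inner product is $(r^2+r'^2-|o-o'|^2)/(2rr')$. Two distinct spheres intersect if and only if $|\ip ab|\le1$, and they cross if and only if $|\ip ab|<1$. We identify balls with their vectors. In this section and the next we allow arbitrary balls of $S^d$ with distinct, pairwise intersecting boundaries.

Add one positive coordinate to the space, and put
\[
x_a=\frac{(a,1)}{\sqrt2},\qquad g_{ab}=\ip{x_a}{x_b}=\frac{1+\ip ab}{2}\in[0,1].
\]
The $x_a$ are unit vectors in a space of signature $(d+2,1)$. Hence:
\begin{equation}\label{eq:index}
\text{a Gram matrix of vectors in their span has at most $d+2$ positive eigenvalues.}
\end{equation}

\begin{lemma}\label{lem:basic}
Let $ab$ be an edge of $G$ and let $c$ be a third ball. If $D(c)$ does not contain the lens of $ab$, then $g_{ab}+g_{ac}+g_{bc}\le1$. If it does, then $g_{ac}+g_{bc}\ge1+g_{ab}$.
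\end{lemma}

\begin{proof}
The interior of the lens is connected, so it lies on one side of the sphere of $c$. Replacing $c$ by $-c$ turns one inequality into the other. We may thus assume that the interior of the lens misses $D(c)$, and prove the first inequality.

The affine map $X\mapsto(\ip Xa,\ip Xb,\ip Xc)$ has the same image on $S^d$ as on the solid ball it bounds, because $d+1>3$. This image is convex and misses the open positive orthant. By separation, there is a combination $u$ of $a,b,c$, with nonnegative coefficients that are not all zero, such that $\ip Xu\le0$ for all $X$. Then $u$ is zero or future. Number the three balls so that the coefficients satisfy $\lambda_1\ge\lambda_2\ge\lambda_3$. We get
\[
0\ge\ip uu=(\lambda_1-\lambda_2-\lambda_3)^2-4\lambda_2\lambda_3+4\sum_{i<j}\lambda_i\lambda_jg_{ij}.
\]
If $\lambda_3>0$, the inequality follows from $\lambda_i\lambda_j\ge\lambda_2\lambda_3$.

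If $\lambda_3=0$, then $\lambda_1=\lambda_2$ and $g_{12}=0$. As $g_{ab}>0$, we may assume that $g_{ac}=0$ and $u=a+c$. This is a future null vector, and it is a common point of the spheres of $a$ and $c$. By the definition of a lens it is not interior to $D(b)$. So $\ip{a+c}{b}\le0$, that is, $g_{ab}+g_{bc}\le1$.
\end{proof}

Call $\{a,b,c\}$ \emph{hollow} if it contains an edge and $g_{ab}+g_{ac}+g_{bc}\le1$. All three of these numbers are then less than $1$. Distinct lenses have disjoint interiors, so Lemma~\ref{lem:basic} has two consequences. If $ab$ and $ac$ are edges, then $\{a,b,c\}$ is hollow. If $ab$ and $cc'$ are disjoint edges, then $\{a,b,c\}$ or $\{a,b,c'\}$ is hollow. In particular, the endpoints of any two edges include a hollow triple.

For a set $T$ of balls, let $E(T)$ be the span of the vectors $x_a$ with $a\in T$. The \emph{scale} of a pair $\{a,b\}$ is $\sqrt{1-g_{ab}}$. If $a$ and $b$ have a common neighbor, their scale is positive and $E(\{a,b\})$ is positive definite.

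Suppose that $\{a,b,c\}$ is hollow and that $g=g_{ab}$ is the largest of its three numbers. The projection of $x_c$ to $E(\{a,b\})$ has squared length
\[
\frac{g_{ac}^2+g_{bc}^2-2g\,g_{ac}g_{bc}}{1-g^2}\le\frac{g(1-g)}{1-g^2}\le\frac12 .
\]
Thus $E(\{a,b,c\})$ is positive definite, and each of its unit vectors has the form
\begin{equation}\label{eq:split}
\xi u+\xi'x_c,\qquad\text{where $u\in E(\{a,b\})$ is a unit vector and }|\xi|,|\xi'|\le\sqrt2 .
\end{equation}
Let $U(S)$ be the set of unit vectors that lie in $E(T)$ for some pair or hollow triple $T\subseteq S$.

\begin{lemma}\label{lem:orth}
For every $s$ and $0<\varepsilon<1$ there is $m$ with the following property. Let $S$ and $B$ be joined, with $2\le|S|\le s$. If $|B|\ge m$, then $B$ contains a pair $T$ such that
\[
|\ip uw|\le\varepsilon\qquad\text{for all $u\in U(S)$ and all unit vectors $w\in E(T)$.}
\]
If $B$ spans a matching of size $m$, then $B$ also contains a hollow triple $T$ with this property.
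\end{lemma}

\begin{proof}
Take pairs $\{a,a'\}\subseteq S$ and $\{b,b'\}\subseteq B$, with scales $\lambda$ and $\mu$. The triples $\{a,a',b\}$ and $\{a,b,b'\}$ are hollow, so $g_{ab}\le\min(\lambda,\mu)^2$. The same holds for $g_{ab'}$, $g_{a'b}$ and $g_{a'b'}$. A unit vector $\xi x_a+\xi'x_{a'}$ satisfies $\lambda^2(\xi^2+\xi'^2)\le1$, and so $|\xi|+|\xi'|\le\sqrt2/\lambda$. Therefore unit vectors $u\in E(\{a,a'\})$ and $w\in E(\{b,b'\})$ satisfy
\begin{equation}\label{eq:scales}
|\ip uw|\le2\min(\lambda/\mu,\mu/\lambda).
\end{equation}

Put $\gamma=\varepsilon/16$. Call a pair in $B$ \emph{separated} if its scale $\mu$ satisfies $\min(\lambda/\mu,\mu/\lambda)\le\gamma$ whenever $\lambda$ is $1$ or is the scale of a pair in $S$. The squared scales of the other pairs are covered by intervals of the form $[\theta,(1+\frac1{2d+7})\theta]$ with $\theta>0$, whose number is bounded in terms of $s,\varepsilon,d$. Color each such pair by one of these intervals containing its squared scale, and give the separated pairs one further color.

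No $d+4$ balls $b_0,\dots,b_{d+3}$ have all their pairs colored by the same interval. Indeed, the Gram matrix of the $d+3$ vectors $x_{b_i}-x_{b_0}$ would differ from $\theta(I+J)$ by at most $2\theta/(2d+7)$ in each entry, where $J$ is the all-ones matrix. It would be positive definite, contrary to \eqref{eq:index}. By Ramsey's theorem, a large $B$ contains a separated pair. The first assertion now follows from \eqref{eq:split} and \eqref{eq:scales}.

Given a large matching with edges $b_ib_i'$, color $\{i,j\}$ by the colors of both $\{b_i,b_j\}$ and $\{b_i',b_j'\}$. The same argument gives $i\ne j$ for which both pairs are separated. These four balls include a hollow triple $T$. It consists of one of the two separated pairs and a member of the other. The separated pair in $T$ has $g\ge1-\gamma^2>1/2$, so it carries the largest of the three numbers. Applying \eqref{eq:split} to $u$ and to $w$, and then \eqref{eq:scales}, gives $|\ip uw|\le(2\sqrt2)^2\cdot2\gamma=\varepsilon$.
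\end{proof}

From now on $\eta=1/100$.

\begin{lemma}\label{lem:dim}
There is $m=m(d)\ge2$ with the following property. Let $S,B_1,\dots,B_l$ be pairwise joined, with $2\le|S|\le5$ and $1\le l\le p$. Suppose that each $B_i$ is either a set of $m$ vertices, of \emph{weight} $2$, or the vertex set of a matching of size $m$, of \emph{weight} $3$. If the Gram matrix of at most five vectors of $U(S)$ has $t$ eigenvalues that are at least $\eta$, then $t$ and the weights add up to at most $d+2$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:orth} with $s=5+3p$ and $\varepsilon=\eta/(2s)$. For $i=1,\dots,l$, apply it to $S\cup T_1\cup\dots\cup T_{i-1}$ and $B_i$, obtaining $T_i\subseteq B_i$ whose size is the weight of $B_i$. Add an orthonormal basis of each $E(T_i)$ to the given vectors. The resulting Gram matrix is within $\eta/2$, in operator norm, of the direct sum of the given Gram matrix and an identity matrix. The lemma follows from \eqref{eq:index}.
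\end{proof}

We take this $m$ in Theorem~\ref{thm:graph}. Note that $d+2=2p$ for even $d$ and $d+2=2p+1$ for odd $d$. Apply Lemma~\ref{lem:dim} to an orthonormal basis of $E(S)$, where $S$ is the given pair in (a), and a hollow triple among the endpoints in (b) and (c). The three sums are $2+2p$, $3+2(p-1)$ and $3+3+2(p-2)$. Each exceeds $d+2$ in the relevant case. This proves (a), (b) and (c).

\medskip
We turn to (d). Let $d$ be odd and let $A$ be flat. Neighbors and degrees now refer to $G[A]$. Fix an edge $ab$. If $c\ne a,b$ is adjacent to $a$ or to $b$, then $\{a,b,c\}$ is hollow. Let $u_c$ be the component of $x_c$ orthogonal to $E(\{a,b\})$, and let $\hat u_c$ be its normalization.

\begin{claim}\label{cl:sides}
We have $|\ip{\hat u_c}{\hat u_{c'}}|\ge1-\eta$ for any two such vertices. They can be divided into two \emph{sides} of $ab$, possibly empty, so that this inner product is positive exactly when $c$ and $c'$ are on the same side.
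\end{claim}

\begin{proof}
By Lemma~\ref{lem:dim} and flatness, the Gram matrix of at most three of the $\hat u_c$ cannot have two eigenvalues that are at least $\eta$. Otherwise, adding an orthonormal basis of $E(\{a,b\})$ would give $4+2(p-1)\le2p+1$. For two vectors this is the first assertion.

For the second it suffices to show that the three inner products of any three of the vectors have a positive product. Write their Gram matrix as $I+B$. If the product is negative, then $B$ has trace zero and negative determinant. It then has two positive eigenvalues, which we have just excluded.
\end{proof}

\begin{claim}\label{cl:Z}
If $c\ne a$ is a neighbor of $b$, then $a$ has at most one neighbor on the side of $ab$ opposite to $c$.
\end{claim}

\begin{proof}
Write $g=g_{ab}$. For a vertex $t\ne a,b$ adjacent to $a$ or $b$, put $P_t=g_{at}$, $Q_t=g_{bt}$ and $r_t=1-P_t-Q_t$. Hollowness gives $r_t\ge g$. We have
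\[
[t,t']:=(1-g^2)\ip{u_t}{u_{t'}}=(1-g^2)g_{tt'}-P_tP_{t'}-Q_tQ_{t'}+g(P_tQ_{t'}+P_{t'}Q_t).
\]
In particular, $\Delta_t:=[t,t]$ is positive and satisfies
\[
P_t(1-P_t)+Q_t(1-Q_t)+(1-g)r_t\le\Delta_t\le1-g^2 .
\]

Let $w$ be a neighbor of $a$ opposite to $c$. Suppose that $D(c)$ contains the lens of $aw$, or that $D(w)$ contains the lens of $bc$. In both cases Lemma~\ref{lem:basic} gives $g_{wc}\ge P_w+Q_c$. Since $P_c,Q_w\le1-g$, we get $(1-g^2)g_{wc}\ge P_wP_c+Q_wQ_c$. So $[w,c]\ge0$, a contradiction.

Hence $\{a,w,c\}$ and $\{b,w,c\}$ are hollow, and so $P_w+P_c\le1$ and $Q_w+Q_c\le1$. For both $t=w$ and $t=c$ we obtain
\[
(1-\eta)\sqrt{\Delta_w\Delta_c}\le-[w,c]\le P_wP_c+Q_wQ_c\le\Delta_t-(1-g)r_t .
\]
It follows that $(1-\eta)^2\le\Delta_w/\Delta_c\le(1-\eta)^{-2}$, and then that $(1-g)r_w\le2\eta\Delta_w$. As $\Delta_w\le1-g^2$, this gives $g\le r_w\le4\eta$. Consequently $r_w\le3\eta\Delta_w$.

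Suppose that $w'$ is a second neighbor of $a$ opposite to $c$, and put $\Delta=\max(\Delta_w,\Delta_{w'})$. The same estimates hold for $w'$. Since $w$ and $w'$ are on the same side,
\[
[w,w']\ge(1-\eta)\sqrt{\Delta_w\Delta_{w'}}\ge(1-\eta)^3\Delta .
\]
On the other hand, $\{a,w,w'\}$ is hollow, so $g_{ww'}\le(1-P_w)(1-P_{w'})$. Therefore
\[
[w,w']\le(1-P_w)(1-P_{w'})-Q_wQ_{w'}+g\le r_w+r_{w'}+g\le9\eta\Delta .
\]
The two bounds are incompatible.
\end{proof}

Among the neighbors of a vertex $a$, say that $w$ \emph{separates} two others if they are on opposite sides of $aw$.

\begin{claim}\label{cl:three}
Of any three neighbors $w_1,w_2,w_3$ of $a$, exactly one separates the other two.
\end{claim}

\begin{proof}
Put $P_i=g_{aw_i}$. The normalized components of $x_{w_i}$ and $x_{w_j}$ orthogonal to $x_a$ have inner product
\[
\rho_{ij}=\frac{g_{w_iw_j}-P_iP_j}{\sqrt{(1-P_i^2)(1-P_j^2)}}.
\]
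The triple $\{a,w_i,w_j\}$ is hollow, so $\rho_{ij}<1$ and $P_i+P_j\le1$. The latter implies $(1-P_i)(1-P_j)\ge P_iP_j$ and $(1+P_i)(1+P_j)\ge9P_iP_j$. Thus $\rho_{ij}\ge-1/3$.

Let $\{i,j,k\}=\{1,2,3\}$, and let $\xi\le\zeta$ be the numbers $\rho_{ij},\rho_{ik}$. With respect to the edge $aw_i$,
\[
\ip{\hat u_{w_j}}{\hat u_{w_k}}=\frac{\rho_{jk}-\xi\zeta}{\sqrt{(1-\xi^2)(1-\zeta^2)}}.
\]
If $\rho_{jk}$ is replaced by $\xi$, the right side has absolute value at most $|\xi|/(1+\xi)\le1/2$. By Claim~\ref{cl:sides} its actual absolute value exceeds $1/2$. So $\rho_{jk}\ne\xi$, and $w_i$ separates the others if and only if $\rho_{jk}<\xi$. Hence the least of the three numbers $\rho$ is unique, and exactly one $w_i$ separates the other two.
\end{proof}

Suppose that $a$ has five neighbors of degree at least two. By Claim~\ref{cl:Z}, each of them splits the other four as $0+4$ or $1+3$, and so separates $0$ or $3$ pairs. By Claim~\ref{cl:three} these numbers add up to $10$, which is impossible.

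It remains to count the edges. Subsets of flat sets are flat, so by induction we may assume that all degrees are at least two. They are then at most four. If $a$ has degree four, each of its neighbors separates $0$ or $2$ pairs of the others, and the total is $4$. So two of its neighbors split the other three as $1+2$. Let $w$ be one of them. By Claim~\ref{cl:Z}, $w$ has no neighbor on the side of $aw$ that contains one neighbor of $a$. By the same claim with the endpoints exchanged, it has at most one neighbor on the other side. Thus $w$ has degree two.

Every vertex of degree four therefore has at least two neighbors of degree two. It follows that the vertices of degree two are at least as many as those of degree four, and the average degree is at most three. This proves (d). \qed

\section{Proof of the upper bound in Theorem \ref{thm:main}}\label{sec:upper}

We first explain the formula for odd $d$.

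\begin{lemma}\label{lem:opt}
Let $d$ be odd and $n$ large. Over all positive integers with $n_1+\dots+n_p=n$, the maximum of
\[
\sum_{i<j}n_in_j+\lfloor 3n_1/2\rfloor+p-1
\]
is $f_d(n)$. It is attained with $n_1$ even and all $n_i=n/p+O(1)$.
\end{lemma}

\begin{proof}
The expression equals $e(K)+n+\lfloor n_1/2\rfloor+p-1$, where $K$ is complete $p$-partite with classes of sizes $n_1-1,n_2,\dots,n_p$. Put $k=\lceil(n-1)/p\rceil$ and $j=\max(0,n_1-1-k)$. While the first class has more than $k$ vertices, moving one of them to a smallest class gains an edge. Hence $e(K)\le t_p(n-1)-j$. Also $\lfloor n_1/2\rfloor\le\lceil k/2\rceil+j$, and $\lceil k/2\rceil=\lceil(n-1)/(2p)\rceil$. This gives the upper bound.

For equality, take $K$ balanced with $n_1=k+1$ if $k$ is odd, and balanced with $n_1=k$ if $k$ is even and $p\nmid n-1$. In the remaining case take $K$ with classes of sizes $k+1,k-1,k,\dots,k$.
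\end{proof}

Suppose that, for arbitrarily large $n$, some family has more than $f_d(n)$ lenses. As long as the current family, of $k$ balls, has a vertex of degree less than $f_d(k)-f_d(k-1)$, remove it. The lenses of the other balls survive, so the excess over $f_d$ grows with each removal. The process thus stops at some $k$ with $\binom k2\ge n-k$. We obtain a sequence of lens graphs $G$, on $n\to\infty$ vertices, with
\[
e(G)>f_d(n)\qquad\text{and minimum degree at least }(1-1/p)n-O(1).
\]

Partition the vertices into classes $V_1,\dots,V_p$ so as to maximize the number of edges between classes. For a vertex $v$, let $\inn(v)$ be the number of its neighbors in its own class, and $\miss(v)$ the number of its non-neighbors in other classes. Let $I$ be the number of edges inside classes, and $M$ the number of nonadjacent pairs in different classes. By Theorems~\ref{thm:graph}(a) and~\ref{thm:stab}, $I=o(n^2)$. Since $e(G)\ge t_p(n)$, it follows that $|V_i|=n/p+o(n)$ and $M\le I$. We use three facts repeatedly.
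\begin{itemize}
\item[(F1)] Each vertex $v$ has at least $\inn(v)$ neighbors in every class, by the choice of the partition.
\item[(F2)] For $v\in V_i$ we have $\miss(v)\le\inn(v)+n/p-|V_i|+O(1)$, by the minimum degree.
\item[(F3)] Given subsets of distinct classes, each of size at least $u$, where $u\to\infty$ and $M=o(u^2)$, there is a frame with one class in each subset. To see this, choose $m$ random vertices from each.
\end{itemize}

\medskip\noindent{\bf Case 1: $d$ is even.}
If $\inn(v)\ge\gamma n$ for a fixed $\gamma>0$, then (F1) and (F3) give a $p$-frame in the neighborhood of $v$. The edges from $v$ to two vertices in one class of this frame contradict Theorem~\ref{thm:graph}(b). So $\inn(v)$ and $\miss(v)$ are $o(n)$, uniformly in $v$. By (F3), any four vertices of a class are joined to a $(p-1)$-frame. Hence each class spans at most one edge, and $e(G)\le t_p(n)+p$. This is a contradiction.

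\medskip\noindent{\bf Case 2: $d$ is odd.}
The \emph{box} of a vertex $v$ is the subset $\prod_j(N(v)\cap V_j)$ of $\prod_jV_j$, and we use the uniform probability measure on the latter. By Theorem~\ref{thm:graph}(a), two vertices have fewer than $u$ common neighbors in some class, for any $u$ as in (F3). In particular, two boxes overlap in measure $o(1)$.

\smallskip\noindent\emph{Step 1: there are only linearly many edges inside the classes.}
By (F1), the boxes of the vertices with $\inn(v)\ge n/(20p)$ have measure bounded away from zero. So there are $O(1)$ such vertices. By (F2) and (F3), the other vertices of each class form a flat set. Theorem~\ref{thm:graph}(d) now gives $I=O(n)$. Consequently $M=O(n)$ and $|V_i|=n/p+O(\sqrt n)$. We may now take $u=n^{0.55}$ in (F3), so two boxes overlap in measure $O(n^{-0.45})$.

By the pigeonhole principle there is $h\in[n^{0.8},n^{0.9}]$ such that the sum of $\inn(v)$, over the vertices with $h/\log n<\inn(v)\le h$, is $o(n)$. Call $v$ \emph{heavy} if $\inn(v)>h$, and \emph{light} if $\inn(v)\le h/\log n$. The set $Z$ of heavy vertices has size $O(n^{0.2})$. Light vertices have $\miss(v)=o(h)$. Let $H_i$ be the graph induced by the light vertices of $V_i$. By (F1) and (F3), its vertex set is flat, and remains flat when any one heavy vertex is added.

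\smallskip\noindent\emph{Step 2: at most one $H_i$ has more than $n^{0.96}$ edges.}
By Theorem~\ref{thm:graph}(d), $H_i$ has at least $2e(H_i)/3$ non-isolated vertices. They are spanned by a forest of stars with at least $e(H_i)/3$ edges. Split each star into stars with $m$ leaves and a remainder of fewer than $m$ edges. If the remainders hold at least half of the edges, one edge from each gives a matching of size at least $e(H_i)/(6m)$, which we split into matchings of size $m$.

Thus, if $e(H_i)>n^{0.96}$, we obtain $\Omega(n^{0.96})$ \emph{pieces}, each a star with $m$ leaves or a matching of size $m$. A center of a star lies in at most $h$ pieces, and any other vertex lies in at most one.

Suppose that this happens in two classes, and take one piece from each. Their union is joined to a $(p-2)$-frame in the remaining classes. We claim that there is a nonadjacent pair between the two pieces which does not consist of two centers. If one piece is a matching, this follows from Theorem~\ref{thm:graph}(c). If both are stars and there is no such pair, then the two centers are joined to a $p$-frame, contrary to Theorem~\ref{thm:graph}(a). Each such nonadjacent pair serves at most $h$ pairs of pieces. Therefore $M=\Omega(n^{1.92}/h)=\Omega(n^{1.02})$, a contradiction.

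Number the classes so that $e(H_i)=o(n)$ for $i\ge2$.

\smallskip\noindent\emph{Step 3: $H_1$ is almost as dense as possible.}
Let $\tau|V_1|$ be the number of non-isolated vertices of $H_1$, so that $e(H_1)\le\frac32\tau|V_1|$. By Theorem~\ref{thm:graph}(d), a heavy vertex is adjacent to at most four of them. So the union of the boxes of the heavy vertices has measure at most $1-\tau+o(1)$. As $|Z|^2n^{-0.45}=o(1)$, the same bound holds for the sum of their measures.

For $z\in Z$ put $\beta_j=|N(z)\cap V_j|/|V_j|$. Then
\[
\inn(z)-\miss(z)=\frac np\Bigl(\sum_j\beta_j-(p-1)\Bigr)+O(\sqrt n)\le\frac np\prod_j\beta_j+O(\sqrt n).
\]
We have $I\le e(H_1)+\sum_{z\in Z}\inn(z)+o(n)$ and $M\ge\sum_{z\in Z}\miss(z)-|Z|^2$. Hence
\[
\frac{3n}{2p}-O(1)\le e(G)-t_p(n)\le I-M\le e(H_1)+(1-\tau)\frac np+o(n)\le\Bigl(1+\frac\tau2\Bigr)\frac np+o(n).
\]
It follows that $\tau=1-o(1)$ and $e(H_1)=(\frac32-o(1))|V_1|$.

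\smallskip\noindent\emph{Step 4: the exact count.}
A heavy vertex has at most $4+(1-\tau)|V_1|=o(n)$ neighbors in $V_1$. By (F1) and (F2), $\inn(v)$ and $\miss(v)$ are therefore $o(n)$ uniformly over all vertices. So the whole of $V_1$ is flat, and it spans at most $\lfloor3|V_1|/2\rfloor$ edges.

The vertices of degree at least two in $H_1$ span at least $(\frac12-o(1))|V_1|$ edges. By Theorem~\ref{thm:graph}(d), the graph they induce has maximum degree at most four. Thus $V_1$ contains a matching of size $\Omega(n)$. If another class spanned two edges, their endpoints would be joined to $m$ edges of this matching. By (F3), all these vertices would be joined to a $(p-2)$-frame, contrary to Theorem~\ref{thm:graph}(c). So each of $V_2,\dots,V_p$ spans at most one edge. Lemma~\ref{lem:opt} gives $e(G)\le f_d(n)$, a contradiction. \qed

\section{Proof of the lower bound in Theorem \ref{thm:main}}\label{sec:lower}

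We construct balls in $S^d$, any two of which cross or touch externally. Call a pair \emph{clean} if the intersection of its two closed balls meets no other sphere. By compactness, missing a sphere, and having an empty intersection, are properties that survive small perturbations.

The balls are divided into $p$ classes of prescribed sizes, each at least four. We arrange that
\begin{equation}\label{eq:A}
\text{three balls that are not all in one class have no common point.}
\end{equation}
Then all pairs from different classes are clean. Moreover, some point lies outside all the balls: such points are found near a common point of two spheres from different classes. We send this point to $\infty$ and increase all radii by the same tiny amount. After this any two spheres cross, and every clean pair forms a lens.

It therefore suffices to have one clean pair inside each class if $d$ is even. If $d$ is odd, by Lemma~\ref{lem:opt} it suffices to have one clean pair in each of $p-1$ classes, and $3(r+1)$ clean pairs in a class of any given size $2(r+1)\ge4$.

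Put $\alpha_{ab}=\arccos(-\ip ab)$. All our balls will satisfy $\ip ay<0$. For such balls,
\begin{equation}\label{eq:angles}
\alpha_{ab}+\alpha_{ac}+\alpha_{bc}<\pi\quad\Longrightarrow\quad D(a)\cap D(b)\cap D(c)=\emptyset .
\end{equation}
Indeed, increase all three angles to the angles $\alpha'$ of a triangle, and put $u=a\sin\alpha'_{bc}+b\sin\alpha'_{ac}+c\sin\alpha'_{ab}$. The law of cosines gives $\ip uu<0$. Also $\ip uy<0$, and so $\ip Xu<0$ for every point $X$.

\medskip\noindent{\bf The clusters.}
Let $l=p$ for even $d$ and $l=p-1$ for odd $d$, and let $k=d+2-p\ge3$. For a small $\varepsilon>0$ take unit vectors $b_1,\dots,b_k$ such that, for $i\ne j$,
\[
\ip{b_i}{b_j}=\begin{cases}-1+\varepsilon^3&\text{if }i,j\le l,\\-1&\text{otherwise.}\end{cases}
\]
They exist because the $k\times k$ matrix $2I-J$ has signature $(k-1,1)$. Their orthogonal complement has an orthonormal basis $e_1,\dots,e_p$. Let $y$ be the vector in their span with $\ip y{b_i}=-1$ for all $i$. As $\varepsilon\to0$, the number $q=\ip yy$ tends to $-k/(k-2)<0$. We use this $y$ in the model.

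For $j\le l$, the $j$th class is the \emph{cluster} of unit vectors
\[
v_{j,i}=\frac{b_j+\sigma_iy+t_ie_j}{1+\sigma_i},\qquad\sigma_i=\varepsilon^2i^2,\quad t_i=\sqrt{4\sigma_i+(1-q)\sigma_i^2},
\]
where $i$ runs from $1$ to the size of the class. Direct computation gives $\ip{v_{j,i}}y<0$ and
\begin{align*}
\ip{v_{j,i}}{v_{j,i'}}&=1-2\varepsilon^2(i-i')^2+O(\varepsilon^4),\\
\ip{v_{j,i}}{v_{j',i'}}&=-1+\varepsilon^3+O(\varepsilon^4)&&(j\ne j'),\\
\ip{v_{j,i}}{b_{j'}}&=-1&&(j'>l).
\end{align*}
Fix $\varepsilon$ small. Then all these spheres cross. The angle $\alpha$ is at most $\pi-\varepsilon$ within a cluster, and it is $O(\varepsilon^{3/2})$ between clusters. So \eqref{eq:angles} gives \eqref{eq:A} for the clusters.

On the curve $t^2=4\sigma+(1-q)\sigma^2$ with $t,\sigma>0$, the coordinate $\sigma$ is a strictly convex function of $t$. Hence an intermediate member of a cluster is a positive combination of the first member, the last member, and $-y$. Its interior therefore contains the intersection of the first and last balls, and these two form a clean pair. This completes the construction for even $d$.

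\medskip\noindent{\bf The last class, for odd $d$.}
Now $k=p+1$. Put
\[
z=\tfrac12(b_p+b_{p+1}),\qquad e_0=\tfrac12(b_p-b_{p+1}),\qquad o(\varphi)=e_0\cos\varphi+e_p\sin\varphi .
\]
The vector $z$ is future and null. The plane $\Pi$ with orthonormal basis $e_0,e_p$ is orthogonal to $y$, to $z$, and to every cluster vector $v$. Also $\ip zv=-1$.

For a future null vector $\zeta\perp\Pi$, call the two balls $\pm o(\varphi)+\zeta$ a \emph{rung}. Their only common point is $\zeta$. It lies outside both balls of any rung whose null vector is not proportional to $\zeta$.

We construct rungs $a_i^\pm=\pm o(\varphi_i)+z_i$, for $0\le i\le r$, by induction on $r\ge1$. The $z_i$ will be pairwise non-proportional, with $z_0=z$, and the angles will satisfy $\pi/2=\varphi_1>\dots>\varphi_r>\varphi_0=0$. We require \eqref{eq:A}, that spheres from different rungs cross, and that the following $3(r+1)$ pairs be clean:
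\begin{equation}\label{eq:list}
a_i^+a_i^-\ \ (0\le i\le r),\qquad a_i^\pm a_{i+1}^\mp\ \ (1\le i<r),\qquad a_r^\pm a_0^\mp,\qquad a_0^\pm a_1^\pm .
\end{equation}

A new rung is first placed as $c^\pm=\pm o(\delta)+z$, and is then \emph{released}. To release it, we replace $z$ by an arbitrarily close future null vector $z'\perp\Pi$ that is not proportional to any $z_i$ and satisfies $\ip{z'}v>-1$ for all cluster vectors $v$. Such a vector exists: the null directions orthogonal to $\Pi$ form a sphere of dimension $d-2\ge1$, and we may multiply a vector very close to $z$ by a number slightly less than $1$.

Before the release, $a_0^\pm$ and $c^\pm$ all have angle $0$ with every cluster ball, and angles less than $\pi$ with each other. By \eqref{eq:angles}, triples taken from these four balls and the clusters satisfy \eqref{eq:A}. After the release, no three of the four balls have a common point, since any three include a rung. Taking $\delta=\pi/2$ thus settles the case $r=1$.

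To pass from $r$ to $r+1$, take $\delta>0$ very small. Then $c^\pm$ is a small perturbation of $a_0^\pm$. This gives the required crossings and the remaining instances of \eqref{eq:A}. In \eqref{eq:list}, the pairs $a_r^\pm a_0^\mp$ are replaced by $a_r^\pm c^\mp$, $c^\pm a_0^\mp$ and $c^+c^-$.

Consider a pair of the new list and a third ball of this class. We must show that the sphere of the third ball misses the intersection of the pair. Triples inside $\{a_0^\pm,c^\pm\}$ have been dealt with. For the other triples it is enough to check this before the release.
\begin{itemize}
\item Suppose that the triple avoids the new rung or avoids rung $0$. Then it is an old instance, or a small perturbation of one.
\item Suppose that it contains $c^\pm$ and $a_0^\mp$. As $\delta\to0$, the intersection of these two balls shrinks to the point $z$, which is outside the remaining ball. So the three have no common point.
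\item Otherwise it contains $c^\pm$ and $a_0^\pm$, and by symmetry we take the sign $+$. The pair is then $c^+a_r^-$ or $a_0^+a_1^+$.
\end{itemize}
For the pair $c^+a_r^-$ we use the identity
\[
a_0^+=\lambda c^++\mu a_r^--(\lambda-1)z-\mu z_r,\qquad
\lambda=\frac{\sin\varphi_r}{\sin(\varphi_r-\delta)}>1,\quad\mu=\frac{\sin\delta}{\sin(\varphi_r-\delta)}>0 .
\]
As $z$ and $z_r$ are not proportional, it shows that $\ip X{a_0^+}>0$ on $D(c^+)\cap D(a_r^-)$. For the pair $a_0^+a_1^+$ we use
\[
c^+=a_0^+\cos\delta+a_1^+\sin\delta-z_1\sin\delta+(1-\cos\delta)z .
\]
The compact set $D(a_0^+)\cap D(a_1^+)$ does not contain the point $z_1$. On it, $-\ip X{z_1}$ is therefore bounded below by a positive constant that does not depend on $\delta$. Since $1-\cos\delta=O(\delta^2)$, we get $\ip X{c^+}>0$ there. This completes the induction, and the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:variants}}\label{sec:variants}

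\noindent{\bf Part (a).}
The lower bound comes from Section~\ref{sec:lower}. For the upper bound, note that in a family of pairwise crossing spheres no third sphere meets the relative interior of a facet of a digon, since it would then enter the digon.

Suppose that a sphere $\Sigma$ forms a digon with $\Sigma'$ on one of its sides, and a digon with $\Sigma''\ne\Sigma'$ on the other side. Then $\Sigma'\cap\Sigma''$ avoids both open sides of $\Sigma$. Being a $(d-2)$-sphere, it equals both $\Sigma\cap\Sigma'$ and $\Sigma\cap\Sigma''$. So if $\Sigma$ bounds digons on both sides, then all its digons have the same rim, and there are at most four of them.

Remove all such spheres, and let $n'$ spheres remain. For each remaining sphere choose the ball of $S^d$ that contains its digons. The digons that survive are lenses of these balls. Sections~\ref{sec:graph} and~\ref{sec:upper} apply to arbitrary balls of $S^d$. So the original number of digons is at most $f_d(n')+4(n-n')$ if $n'$ is large, and it is $O(n)$ otherwise. In both cases it is at most $f_d(n)$ for large $n$.

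\medskip\noindent{\bf Part (b).}
For unit balls with centers $o_a$,
\[
g_{ab}=\Bigl(\frac12-\frac{|o_a|^2}4\Bigr)+\Bigl(\frac12-\frac{|o_b|^2}4\Bigr)+\frac{o_a\cdot o_b}{2}.
\]
This matrix has at most $d+1$ positive eigenvalues. Apart from the assumption $d\ge3$ in Lemma~\ref{lem:basic}, Sections~\ref{sec:graph} and~\ref{sec:upper} use the dimension only through \eqref{eq:index} and $p\ge2$. They therefore apply with $d-1$ in place of $d$, and give the upper bound $f_{d-1}(n)$.

For the lower bound, take the parameters $p,l,k$ of Section~\ref{sec:lower} that belong to $d-1$. Carry out the construction in a space of two more dimensions, with two further vectors $b_{k+1},b_{k+2}$, each having inner product $-1$ with all the other $b_i$. The condition $k\ge3$ is replaced by $k+2\ge3$, which holds.

The cluster vectors and $y$, and also $z$ and $\Pi$ when they occur, are orthogonal to $b_{k+1}-b_{k+2}$. So they lie in a hyperplane of signature $(d+1,1)$, and we work there. Take the null vector $\nu=(b_{k+1}+b_{k+2})/2$ as the point $\infty$, and normalize points by $\ip X\nu=-1$. The unit vectors $v$ with $\ip v\nu=-1$ are then the unit balls of $\R^d$, and $\ip Xv=(1-|X-o_v|^2)/2$. All cluster vectors are of this kind, and so are the balls of every rung whose null vector is normalized.

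Only the release has to be reconsidered. The points orthogonal to $\Pi$ form an affine subspace that contains $z$ and the centers of the cluster balls. These centers are at distance $\sqrt3$ from $z$ and at distance at most $2$ from each other. Any two of them thus make an acute angle at $z$. Moving $z$ slightly towards one center brings it closer to all of them, and gives a normalized $z'$ with $\ip{z'}v>-1$, as required. The final enlargement keeps the radii equal. \qed

\end{document}
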